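\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ctx}[1]{\langle #1\rangle}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial error bounds for entropy estimates by non-sequential recursive pair substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on every finite string, the entropy estimate obtained from $N$ non-sequential recursive pair substitutions exceeds the code length per letter of any context model of size $S$ by at most $6SN^{-1/14}\log^2N$. The bounds known so far decay only logarithmically in $N$, and no exponent above $1$ is possible. We deduce an explicit number of substitutions and a data-driven stop condition. Both give errors polynomially small in the sample length for piecewise expanding, Lorenz-like and Manneville-Pomeau maps. Renewal processes are also covered. For a skew product with a rotation we show instead that every choice of substitutions leaves a bias of order at least $(\log N)^{-4}$.
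\end{abstract}

\section{Introduction}
We study how fast the method of Non-Sequential Recursive Pair Substitution (NSRPS) approaches the Shannon entropy of a finite-alphabet source. The method goes back to Ebeling and Jim\'enez-Monta\~no \cite{EJ}. Grassberger \cite{Gr} developed it into an entropy estimator, and Benedetto, Caglioti and Gabrielli \cite{BCG} proved that it converges. The same procedure is called byte pair encoding \cite{Gage} or Re-Pair \cite{LM} in computer science.

One step replaces a most frequent pair of adjacent symbols by a new symbol. For instance, $01\mapsto2$ followed by $02\mapsto3$ gives
\[
0010010111001\ \longmapsto\ 020221102\ \longmapsto\ 332113 .
\]
After $N$ steps one computes the conditional entropy of a symbol given the previous one, and divides it by the factor by which the string has shrunk.

The theorem of \cite{BCG} says that for an ergodic source this quantity tends to the entropy as $N\to\infty$. It gives no rate, although a power law in $N$ was fitted to English text in \cite{Gr}. Calcagnile, Galatolo and Menconi \cite{CGM} compared NSRPS numerically with empirical frequencies and return times. They found it the most accurate on most of their systems, a notable exception being a skew product. They asked how many substitutions suffice for a string of given length, and how the data could tell when to stop.

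The quantitative results we know of are logarithmic. Re-Pair has been compared with the $k$-th order empirical entropy in \cite{NR,ON,Ga}. For a fixed alphabet and a string of length $n$, the stopped algorithm of Ga\'nczorz \cite{Ga} exceeds it by $O((k+\log\log n)/\log n)$ bits per letter. Rajaraman, Jiao and Ramchandran \cite{RJR} obtain a relative error $O(1/\log N)$ for a Lempel-Ziv dictionary of size $N$ on Markov sources, and a weaker bound for a variant of byte pair encoding. These arguments lose some bits at the end of every new symbol. At positive entropy a symbol covers only $O(\log N)$ letters on average, so they cannot go below $1/\log N$. For longest-match parsers, Fesharaki, Rami and Tchamkerten \cite{FRT} bound the loss in terms of how often a window of symbols is too short. The recent renormalization analysis of Avalos and Can \cite{AC} rests on closure assumptions.

We show that the error of NSRPS itself is polynomially small (Theorem \ref{main}). The inequality holds for each individual string, with no assumption of mixing or positivity. For a Markov source of any order, the number of substitutions known to guarantee accuracy $\varepsilon$ thus drops from exponential to polynomial in $1/\varepsilon$.

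The difficulty lies in symbols that are too short to determine the state of the source. Two adjacent short symbols are rare, since otherwise they would have been merged. A short symbol between two long ones may survive, however. We follow the growth of its right neighbour. Outside a polynomially small set of positions, at some stage this neighbour can be named more cheaply than it can be spelled. That saving pays for the missing state.

Section \ref{sec:nsrps} states the main theorem and section \ref{sec:proof} proves it. Section \ref{sec:samples} deals with finite samples and with the best possible exponent. Section \ref{sec:symb} treats symbolic models of interval maps, and section \ref{sec:ex} applies the results to the systems of \cite{CGM}.

\section{Non-Sequential Recursive Pair Substitutions (NSRPS)}\label{sec:nsrps}
Let $A$ be an alphabet of $m\ge2$ \emph{letters}. Logarithms are in base $2$. For $j\ge1$ the substitution $G_j$ scans a word from the left and replaces the non-overlapping occurrences of a chosen pair by a new symbol $\alpha_j$. Given $x\in A^n$, we put
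\[
y^{(0)}=x,\qquad y^{(j)}=G_j(y^{(j-1)}),
\]
and call $y^{(j)}$ \emph{stage} $j$. The elements of $A_N=A\cup\{\alpha_1,\dots,\alpha_N\}$ are called \emph{tokens}. Undoing the substitutions turns a word $z$ of tokens into its \emph{expansion} $\bar z$, a word over $A$.

Let $M_j$ be the largest number of occurrences of a pair in $y^{(j)}$, overlaps included.

\begin{dfntn}
The substitutions are \emph{greedy} for $x$ if each step $j$ makes at least $M_{j-1}/3$ replacements.
\end{dfntn}

Choosing a most frequent pair gives at least $M_{j-1}/2$ replacements. This holds whether or not overlaps are counted, and however ties are broken. Once the string has length one, further substitutions are arbitrary and change nothing.

Let $n_{bv}$ count the pair $bv$ in $y^{(N)}$, and let $n_b=\sum_vn_{bv}$. The NSRPS estimate is
\[
\hat h_N(x)=\frac{\LL_N(x)}n,\qquad \LL_N(x)=-\sum_{b,v}n_{bv}\log\frac{n_{bv}}{n_b}.
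\]
It differs by at most $\log(en)/n$ from the quotient $(\tilde H_2-\tilde H_1)/\tilde Z_N$ used in \cite{CGM}, because of the last symbol.

For a stationary measure $\mu$ on $A^{\mathbb Z}$ we write $H_k$ for the entropy of $k$-blocks, $h_k=H_{k+1}-H_k$, and $h=\lim h_k$. If $\mu$ is ergodic, fixed substitutions turn almost every sequence into a typical sequence of an ergodic measure $\mu_N$, and shorten it by a limiting factor $\overline Z_N$. Moreover $h(\mu_N)=\overline Z_Nh(\mu)$. See \cite{BCG}, Theorems 2.2 and 3.1 and Proposition 2.1.

\subsection{Context models}
We compare NSRPS with variable-length Markov models \cite{Ri}. Let $F$ be a finite set of words over $A$ that contains the empty word and all subwords of its elements. A \emph{context} is a word outside $F$ whose proper suffixes all lie in $F$. Let $\Sigma$ be the set of contexts. The \emph{size} of $F$ is
\[
S=\sum_{\sigma\in\Sigma}|\sigma|\ \ge\ |\Sigma|\ \ge\ m .
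\]
Every word $w\notin F$, and every left-infinite sequence, ends with exactly one context, denoted by $\ctx w$. Reading a word $w$ from the context $\sigma$, letter by letter, leads to the context $\ctx{\sigma w}$. Directly from the definition,
\begin{equation}\label{sync}
\begin{aligned}
w\notin F&\ \Longrightarrow\ \ctx{\sigma w}=\ctx w,\\
w\in F&\ \Longrightarrow\ w\text{ is a proper suffix of }\ctx{\sigma w}.
\end{aligned}
\end{equation}
A \emph{model} assigns to each context a probability vector $q(\cdot|\sigma)$ on $A$. We set
\[
Q(w|\sigma)=\prod_{i=1}^{|w|}q\bigl(w_i\,\big|\,\ctx{\sigma w_1^{i-1}}\bigr).
\]
The words of length less than $k$ give the Markov models of order $k$, with $S=km^k$. Any context tree is refined by one of the above form and of polynomially larger size. It is enough to close its set of internal nodes under subwords (compare \cite{MSW}).

For a stationary source let
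\[
h_F=H\bigl(X_1\,\big|\,\ctx{X_{-\infty}^0}\bigr),\qquad D_\mu(S)=\min\{h_F-h:\ F\text{ has size at most }S\}.
\]

\subsection{The main theorem}
\begin{thrm}\label{main}
Let $x\in A^n$, and let $N\ge2$ substitutions be greedy for $x$. For every model of size $S$ and every initial context $\sigma_0$,
\[
\hat h_N(x)\le-\frac1n\log Q(x|\sigma_0)+\Delta(S,N),\qquad \Delta(S,N)=\frac{6S\log^2N}{N^{1/14}} .
\]
\end{thrm}

The substitutions do not depend on the model, so the model may be chosen after seeing $x$. Letting $n\to\infty$ gives a rate in the theorem of \cite{BCG}.

\begin{crllr}\label{bias}
Let $\mu$ be ergodic, and substitute a pair of maximal probability at each step. For $N\ge2$ and $S\ge m$,
\[
0\le\frac{h_1(\mu_N)}{\overline Z_N}-h\le D_\mu(S)+\Delta(S,N).
\]
This bias is $O(N^{-1/14}\log^2N)$ for a Markov source of any order. It is $O(N^{-\gamma/(14+14\gamma)}\log^2N)$ if $D_\mu(S)=O(S^{-\gamma})$.
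\end{crllr}

\begin{proof}
The first inequality follows from $h_1(\mu_N)\ge h(\mu_N)$. For the second, apply the same $N$ substitutions to a typical sample. Pair frequencies converge at every stage, so the substitutions are greedy for all large $n$. Take for $q$ the conditional law of a letter given its context. The two sides in Theorem \ref{main} then tend to $h_1(\mu_N)/\overline Z_N$ and $h_F+\Delta(S,N)$. For the last claim choose $S=N^{1/(14+14\gamma)}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
A \emph{boundary} is one of the $n-1$ places between consecutive letters of $x$. At a given stage it either lies inside a token or separates two tokens. The \emph{true context} at the boundary after $x_i$ is $\ctx{\sigma_0x_1^i}$.

A word of tokens is \emph{admissible} at stage $j$ if each of its tokens, and each of its adjacent pairs, occurs in $y^{(j)}$. We start with some properties of substitutions. Versions of (i) and (ii) appear in \cite{Gr,BCG,NR}.

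\begin{lmm}\label{basic}
\begin{enumerate}
\item[(i)] $M_j\le3n/(j+1)$ for $0\le j\le N$.
\item[(ii)] Distinct words admissible at the same stage have distinct expansions. So do distinct tokens, and distinct pairs, that occur at any stages.
\item[(iii)] Fix a pair $aa'$ and $j_0\ge0$. At most $3n/(j_0+1)$ boundaries separate $a$ from $a'$ at some stage $j$ with $j_0\le j\le N$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) At step $j$ the count of an old pair cannot increase. A pair containing $\alpha_j$ occurs at most as often as $\alpha_j$, hence at most $M_{j-1}$ times. So $M_j$ is non-increasing. The first $j$ steps therefore remove at least $jM_j/3$ symbols, and at least $M_j$ symbols remain.

(ii) We show by induction that $G_j\circ\dots\circ G_1(\bar z)=z$ whenever $z$ is admissible at stage $j$. Let $G_j$ be $cc'\mapsto\alpha$, and let $z'$ be $z$ with each $\alpha$ replaced by $cc'$. Then $z'$ is admissible at stage $j-1$, and it suffices to check that $G_j(z')=z$.

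If $c\ne c'$, then $z$ does not contain $cc'$, so the only occurrences of $cc'$ in $z'$ come from $\alpha$. If $c=c'$, then $z$ contains neither $cc$ nor $c\alpha$. Its maximal runs over $\{c,\alpha\}$ are thus of the form $\alpha^k$ or $\alpha^kc$, which are the images of $c^{2k}$ and $c^{2k+1}$. In both cases $G_j(z')=z$.

Now suppose that $z_1$ and $z_2$ have the same length and the same expansion, and are admissible at stages $j_1\le j_2$. Then $z_2$ is the image of $z_1$ under the steps $j_1+1,\dots,j_2$. A substitution that changes a word shortens it, so $z_1=z_2$.

(iii) Let $j_1$ be the first stage whose alphabet contains both $a$ and $a'$. All occurrences of a token are created in a single step. Hence every boundary in question separates $a$ from $a'$ at stage $\max(j_0,j_1)$, and (i) applies.
\end{proof}

\subsection{Choice of the parameters}
Put $\varepsilon=SN^{-1/14}\log N$, so that $\Delta(S,N)=6\varepsilon\log N$. If $\varepsilon>1/4$ the theorem is immediate, because
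\[
\hat h_N\le\log(m+N)\le\log S+\log N\le\varepsilon+\tfrac{15}{14}\log N\le6\varepsilon\log N .
\]
If $n\le N$, the string is reduced to one token and $\LL_N=0$. We may therefore assume $\varepsilon\le1/4$, $n>N$ and $Q(x|\sigma_0)>0$. In particular $\log N\ge3$ and $\varepsilon n\ge1$.

Let $t(\alpha_j)=j$, and let $t(a)=1$ for letters. Then
\[
\sum_{u\in A_N}\frac1{t(u)}\le m+1+\ln N\le S\log N .
\]
Define
\[
\Gamma=\frac{S^2\log N}{\varepsilon},\qquad\Theta=\frac S{\varepsilon^2},\qquad R=\Gamma\Theta .
\]
These numbers exceed $1$, and
\begin{equation}\label{param}
\Theta R^4=\Gamma^4\Theta^5=S^{13}\varepsilon^{-14}\log^4N\le N .
\end{equation}
We use the discounted weights $p(w|\sigma)=(1-2\varepsilon)^{|w|}Q(w|\sigma)$. They are at most $1$ and satisfy
\begin{equation}\label{weights}
p(ww'|\sigma)=p(w|\sigma)\,p(w'|\ctx{\sigma w}),\qquad\sum_{|w|\ge1}p(w|\sigma)\le\frac1{2\varepsilon}.
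\end{equation}

\subsection{Late boundaries}
For a pair $aa'$ that occurs at some stage, let
\[
\pi(a,a')=\sum_{\sigma\in\Sigma}p(\bar a\bar a'|\sigma)+\sum_{\substack{\sigma\in\Sigma\\ \bar a\text{ proper suffix of }\sigma}}p(\bar a'|\sigma).
\]
A boundary is \emph{late} if, at some stage $j\le N$, it separates tokens $a,a'$ with $(j+1)\pi(a,a')>\Theta$. Informally, a likely pair has stayed unmerged there for too long.

\begin{lmm}\label{late}
There are at most $\frac32\varepsilon n$ late boundaries.
\end{lmm}

\begin{proof}
Sum $\pi$ over all pairs, using Lemma \ref{basic}(ii) and (\ref{weights}). The first terms contribute at most $|\Sigma|/(2\varepsilon)$. A context $\sigma$ has $|\sigma|-1$ non-empty proper suffixes, so the second terms contribute at most $(S-|\Sigma|)/(2\varepsilon)$. Hence $\sum\pi\le S/(2\varepsilon)$.

For a given pair, apply Lemma \ref{basic}(iii) with the least $j_0\ge0$ such that $(j_0+1)\pi(a,a')>\Theta$. That pair makes at most $3n\pi(a,a')/\Theta$ boundaries late. The total is at most $3nS/(2\varepsilon\Theta)=\frac32\varepsilon n$.
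\end{proof}

The next lemma is the central step.

\begin{lmm}\label{key}
Consider consecutive tokens $b,v$ of $y^{(N)}$ with $\bar b\in F$, and let $\sigma$ be the true context between them. Suppose that neither the boundary between them nor any boundary inside $v$ is late. Then there is a token $u$ such that $\bar u$ is a prefix of $\bar v$ and
\[
p(\bar u|\sigma)\le\frac1{\Gamma\,t(u)} .
\]
\end{lmm}

\begin{proof}
Let $u_0,u_1,\dots,u_r=v$ be the successive tokens that stand immediately to the right of our boundary during the $N$ steps. Thus $u_0$ is a letter, and for $i\ge1$ the token $u_i$ is created from a pair $u_{i-1}w_i$. Put $t_i=t(u_i)$, $t_{r+1}=N+1$ and $p_i=p(\bar u_i|\sigma)$. Suppose, for a contradiction, that
\begin{equation}\label{low}
p_i>\frac1{\Gamma t_i}\qquad(0\le i\le r).
\end{equation}

At stage $t_{i+1}-1$ the boundary separates some token $a$ from $u_i$. The word $\bar a$ is a suffix of $\bar b$, and so by (\ref{sync}) it is a proper suffix of $\sigma$. Therefore $\pi(a,u_i)\ge p_i$. Since the boundary is not late,
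\begin{equation}\label{up}
p_i\le\frac\Theta{t_{i+1}}\qquad(0\le i\le r).
\end{equation}
Together, (\ref{low}) and (\ref{up}) give $t_{i+1}<Rt_i$. As $t_0=1$ and $N\ge R^2$, we must have $r\ge2$. With $s=t_{r-1}$ we obtain
\begin{equation}\label{times}
t_r<Rs,\qquad N+1<R^2s .
\end{equation}

Now look at stage $s-1$. There $v$ begins with three consecutive tokens $u_{r-2},w_{r-1},w'$, and $\bar w'$ is a prefix of $\bar w_r$. The boundary between $w_{r-1}$ and $w'$ lies inside $v$, so it is not late. Hence $p(\bar w_{r-1}\bar w'|\sigma')\le\Theta/s$ for every context $\sigma'$. Using (\ref{weights}), and (\ref{up}) with $i=r-2$, we get
\[
p_r\le p_{r-2}\cdot\frac\Theta s\le\frac{\Theta^2}{s^2}.
\]
On the other hand, $p_r>1/(\Gamma Rs)$ by (\ref{low}) and (\ref{times}). It follows that $s<\Gamma R\Theta^2=\Theta R^2$. Then (\ref{times}) gives $N+1<\Theta R^4$, contradicting (\ref{param}).
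\end{proof}

\subsection{A first-order Markov code for the tokens}
Consider a machine whose states are the contexts. From the state $\sigma$ it can make two kinds of moves.
\begin{itemize}
\item A \emph{letter move} writes a letter $c$ and goes to $\ctx{\sigma c}$. Its weight is $p(c|\sigma)$.
\item A \emph{jump} $(u,\sigma')$, with $u\in A_N$ and $\sigma'\in\Sigma$, writes $\bar u$ and goes to $\sigma'$. Its weight is $1/(\Gamma t(u))$.
\end{itemize}
The letter moves have total weight $1-2\varepsilon$. The jumps have total weight at most $|\Sigma|S\log N/\Gamma\le\varepsilon$. A \emph{program} is a finite sequence of moves, and its weight is the product of their weights. The programs from a given state, the empty one included, thus have total weight at most $\sum_{k\ge0}(1-\varepsilon)^k=1/\varepsilon$.

To each pair $bv$ occurring in $y^{(N)}$ we attach a program $\Pi(b,v)$ that writes $\bar v$. Its weight is denoted by $W(b,v)$.
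\begin{itemize}
\item If $\bar b\notin F$, it starts from $\ctx{\bar b}$ and uses only letter moves.
\item If $\bar b\in F$, it is a program of largest weight among those that begin with a jump, write $\bar v$, and end in $\ctx{\bar v}$ if $\bar v\notin F$. It can be run from any state. A single jump is a candidate, so $W(b,v)\ge1/(\Gamma N)$.
\end{itemize}
In both cases the program ends in $\ctx{\bar v}$ whenever $\bar v\notin F$.

\begin{lmm}\label{doob}
If $y^{(N)}=y_1\dots y_\ell$, then
\[
\LL_N(x)\le-\sum_{i=1}^{\ell-1}\log W(y_i,y_{i+1})+\log\frac1\varepsilon .
\]
\end{lmm}

\begin{proof}
Fix a token $b$ of $y^{(N)}$, and let $bv_1\dots v_k$ be admissible at stage $N$. The programs $\Pi(b,v_1),\Pi(v_1,v_2),\dots$ can be run one after the other. We start from $\ctx{\bar b}$, or from a fixed state if $\bar b\in F$. The resulting program writes $\bar v_1\dots\bar v_k$. By Lemma \ref{basic}(ii), different words $v_1\dots v_k$ give different programs. Summing over all of them, we find that
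\[
\Phi(b)=1+\sum_{k\ge1}\ \sum_{v_1,\dots,v_k}W(b,v_1)W(v_1,v_2)\cdots W(v_{k-1},v_k)
\]
lies in $[1,1/\varepsilon]$.

Clearly $\Phi(b)=1+\sum_vW(b,v)\Phi(v)$. Hence $P(v|b)=W(b,v)\Phi(v)/\Phi(b)$ satisfies $\sum_vP(v|b)\le1$. By Gibbs' inequality, $\LL_N(x)\le-\sum_i\log P(y_{i+1}|y_i)$. The factors $\Phi$ telescope to $\log(\Phi(y_1)/\Phi(y_\ell))\le\log(1/\varepsilon)$.
\end{proof}

The normalization by $\Phi$ is the usual Doob transform. A related transfer of a predictor from letters to tokens, for longest-match parsing, is made in \cite{FRT}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma_i$ be the true context between $y_i$ and $y_{i+1}$. We compare $W(y_i,y_{i+1})$ with $p(\bar y_{i+1}|\sigma_i)$ in three cases.

If $\bar y_i\notin F$, the two are equal by (\ref{sync}).

Suppose that $\bar y_i\in F$ and that Lemma \ref{key} applies, giving a token $u$. Make the jump $(u,\ctx{\sigma_i\bar u})$ and write the rest of $\bar y_{i+1}$ by letter moves. This program ends in the true context, so it is a candidate for $\Pi(y_i,y_{i+1})$. Its weight is at least $p(\bar y_{i+1}|\sigma_i)$, and hence so is $W(y_i,y_{i+1})$.

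In the remaining case $\bar y_i\in F$, and there is a late boundary at the beginning of $y_{i+1}$ or inside it. By Lemma \ref{late} this happens for at most $\frac32\varepsilon n$ values of $i$. For these we use $W(y_i,y_{i+1})\ge p(\bar y_{i+1}|\sigma_i)/(\Gamma N)$.

Finally, $\prod_{i=1}^{\ell-1}p(\bar y_{i+1}|\sigma_i)\ge p(x|\sigma_0)$. Lemma \ref{doob} now gives
\[
\LL_N(x)\le-\log Q(x|\sigma_0)+n\log\frac1{1-2\varepsilon}+\frac32\varepsilon n\log(\Gamma N)+\log\frac1\varepsilon .
\]
We have $-\log(1-2\varepsilon)\le4\varepsilon$, $\Gamma\le N^{1/4}$ by (\ref{param}), and $\log(1/\varepsilon)\le\frac1{14}\varepsilon n\log N$. The last three terms therefore add up to at most $(4+\frac{15}8+\frac1{14})\varepsilon n\log N\le6\varepsilon n\log N$.
\end{proof}

\section{Estimating entropy from samples}\label{sec:samples}
From now on we fix a deterministic greedy rule, which is run on the sample itself, and we assume $n\ge5$.

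\subsection{The number of substitutions and a stop condition}
Put
\[
P_N=3(m+N)^2\log n,\qquad K(x)=\min_{N\ge0}\bigl(\LL_N(x)+P_N\bigr),\qquad\hat h_*=\frac Kn .
\]
To compute $K$, one keeps substituting until $P_N$ exceeds the smallest value of $\LL_j+P_j$ seen so far. This takes $O(\sqrt n)$ steps. Stopping by description length was suggested in \cite{Gr}. The next lemma is a standard two-part coding bound.

\begin{lmm}\label{kraft}
$\sum_{x\in A^n}2^{-K(x)}\le1$.
\end{lmm}

\begin{proof}
Fix $N$ and put $d=m+N$. Group the strings $x$ by the list of substitutions, the first token of $y^{(N)}$ and the table $(n_{bv})$. There are at most $d^{2N+1}n^{d^2}\le n^{2d^2}$ groups. Within a group, distinct strings $x$ give distinct words $y^{(N)}$, all of the same length. Each of these words has probability $2^{-\LL_N(x)}$ under the Markov chain with transitions $n_{bv}/n_b$. Hence $\sum_x2^{-\LL_N(x)-P_N}\le n^{-d^2}$. Now sum over $N$.
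\end{proof}

For a stationary source let
\[
I_n=-\frac1n\log\mu(X_1^n\,|\,\mathcal F),
\]
where $\mathcal F$ is generated either by the past $X_{-\infty}^0$ or by the future $X_{n+1}^\infty$. In both cases $\Ex I_n=h$. This is the estimate available to an observer who knows the source.

\begin{thrm}\label{sample}
Let $\mu$ be stationary, $N\ge2$ and $S\ge m$. Both $\hat h=\hat h_N$ and $\hat h=\hat h_*$ satisfy
\[
\Ex|\hat h-I_n|\le D_\mu(S)+\Delta(S,N)+\frac{2P_N+3}n .
\]
In particular, let $\hat h$ be $\hat h_*$, or $\hat h_N$ with $N=\lfloor n^{14/29}\rfloor$. If $D_\mu(S)=O(S^{-\gamma})$, then
\[
\Ex|\hat h-I_n|=O\bigl(n^{-\gamma/(29+29\gamma)}\log^2n\bigr).
\]
For a Markov source of any order the bound is $O(n^{-1/29}\log^2n)$.
\end{thrm}

\begin{proof}
Apply Theorem \ref{main} with $\sigma_0=\ctx{X_{-\infty}^0}$, taking for $q$ the conditional law of a letter given its context. This gives $\Ex\hat h_N\le h+D_\mu(S)+\Delta(S,N)$.

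For the other direction we use Barron's argument \cite{Ba}. Lemma \ref{kraft} gives $\Ex[2^{nI_n-K}|\mathcal F]\le1$. So $nI_n-K$ exceeds $t$ with probability at most $2^{-t}$, and $\Ex(nI_n-K)_+\le\log e<3/2$.

Let $K'$ be either $K$ or $\LL_N+P_N$. Since $K\le K'\le\LL_N+P_N$,
\begin{align*}
\Ex|K'-nI_n|&=\Ex K'-nh+2\,\Ex(nI_n-K')_+\\
&\le nD_\mu(S)+n\Delta(S,N)+P_N+3 .
\end{align*}
This proves the first claim. For $N=\lfloor n^{14/29}\rfloor$ the bound is $D_\mu(S)+O(Sn^{-1/29}\log^2n)$. Take $S=n^{1/(29+29\gamma)}$, or a fixed $S$ in the Markov case.
\end{proof}

The same bounds hold for the bias $|\Ex\hat h-h|$. By contrast, the method of empirical frequencies estimates $H_k/k$, which is at least $h+(H_1-h)/k$. When $h>0$ it needs $k=O(\log n)$, because an empirical block entropy never exceeds $\log n$. Its target is thus off by at least a constant times $1/\log n$ unless the source is independent.

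There is also a consequence for compression. By Lemma \ref{kraft}, the numbers $\lceil K(x)\rceil$ are the lengths of a prefix code. Let $H_k(x)$ be the empirical conditional entropy of order $k\ge1$. Mix the empirical transition probabilities with the uniform ones, giving the latter weight $1/n$. The resulting model has $-\log Q\le nH_k(x)+k\log(mn)+2$. So for every string over a fixed alphabet,
\[
K(x)\le nH_k(x)+O\bigl(km^kn^{28/29}\log^2n\bigr).
\]
The redundancy is $O(n^{1-c})$ for some $c>0$, simultaneously for all $k\le\frac1{30}\log_mn$.

\subsection{A limit on the exponent}
The true order of the error in Theorem \ref{main} is a power of $N$, in the following sense.

\begin{prpstn}\label{lower}
Let $A=\{0,1,2,3\}$, and substitute a most frequent pair, breaking ties lexicographically. For infinitely many $N$ there are a string $x$ and a Markov model of order two such that
\[
\hat h_N(x)\ge-\frac1{|x|}\log Q(x|00)+\frac1{200N\log^2N}.
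\]
\end{prpstn}

\begin{proof}
Fix a large $J$, and then take $k$ large. By Lemma \ref{kraft} for the binary alphabet, some $w\in\{0,1\}^k$ satisfies $\LL_j(w)\ge k-3(j+2)^2\log k$ for all $j$. Run the substitutions on $w$. Since $\LL_J\le|y^{(J)}|\log(J+2)$, we have $|y^{(J)}|\ge k/(2\log J)$.

Consider stage $J^{20}$. By Lemma \ref{basic}, at most $2J^{10}$ distinct pairs have an expansion of length at most $10\log J$, and each occurs at most $3k/J^{20}$ times. Longer pairs have at most $k/(5\log J)$ occurrences in all. So the string at that stage has length at most $k/(4\log J)$. Therefore $\sum_{J\le j<J^{20}}M_j\ge k/(4\log J)$, and some $N$ in this range satisfies $M_N\ge k/(80N\log^2N)$.

Let $x=w\,(2233)^{M_N-1}$, so that $|x|\le5k$. Every pair containing $2$ or $3$ occurs fewer than $M_N$ times. The first $N$ substitutions on $x$ are therefore those on $w$. In the untouched tail each letter has two successors, of essentially equal frequency. Hence
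\[
\LL_N(x)\ge\LL_N(w)+4M_N-O(1)\ge k+4M_N-O_J(\log k).
\]
Now take the following model of order two. After two binary letters it gives probability $1/k$ to the letter $2$, and shares the rest equally between $0$ and $1$. After that it predicts the tail with certainty. Then $-\log Q(x|00)\le k+2+\log k$, and the claim follows for large $k$.
\end{proof}

\section{Symbolic dynamics}\label{sec:symb}
Let $[0,1]$ be partitioned into intervals $J_a$, $a\in A$. Let $T:[0,1]\to[0,1]$ be $C^1$ with $T'\ne0$ in the interior of each $J_a$, and let $\mu=\rho\,dx$ be an invariant probability. The symbolic process is defined by $T^{i-1}x\in J_{X_i}$. The points whose itinerary begins with $w$ form an interval $C_w$, of length $|C_w|$.

Let $T_a$ be the branch of $T$ on $J_a$. Put $\varphi_a=(\rho/|T'|)\circ T_a^{-1}$ on $T(J_a)$, and $\varphi_a=0$ on the rest of the line. Invariance means that $\sum_a\varphi_a=\rho$. We assume that, for some $C,\beta>0$:
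\begin{itemize}
\item[(D1)] $|C_w|\le C|w|^{-\beta}$ for every non-empty word $w$;
\item[(D2)] $\int|\varphi_a(y+s)-\varphi_a(y)|\,dy\le Cs^\beta$ for $0<s<1$ and $a\in A$, and $\rho\log\rho$ is integrable.
\end{itemize}
Neither mixing nor a Markov partition is required. The reference value used in \cite{CGM} is the finite-time Lyapunov exponent
\[
\lambda_n(x)=\frac1n\sum_{i=0}^{n-1}\log|T'(T^ix)| .
\]

\begin{thrm}\label{maps}
Under (D1) and (D2) we have $D_\mu(S)=O(S^{-\gamma})$ for some $\gamma>0$. Let $\hat h$ be $\hat h_*$, or $\hat h_N$ with $N=\lfloor n^{14/29}\rfloor$. Then, for some $c>0$,
\[
\Ex|\hat h-\lambda_n|=O(n^{-c}),\qquad|\Ex\hat h-h|=O(n^{-c}).
\]
\end{thrm}

\begin{proof}
We first note that $h_F$ can be computed from the future. Let $\iota(w)$ be $\mu(w)$ times the conditional mutual information between the letters just before and just after an occurrence of $w$. Build the contexts from the empty word, splitting one word $w\in F$ at a time into the words $aw$. Each split lowers the conditional entropy by $\iota(w)$, so
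\[
h_F=H_1-\sum_{w\in F}\iota(w).
\]
The same computation applies with time reversed. Thus $h_F$ is also the entropy of $X_1$ given the shortest prefix of $X_2X_3\dots$ outside $F$.

Given a small $\delta>0$, let $F$ consist of all subwords of the words $w$ with $|C_w|>\delta$. By (D1) these words $w$ have length at most $(C/\delta)^{1/\beta}$, and there are at most $1/\delta$ of each length. The size of $F$ is therefore polynomial in $1/\delta$. The shortest prefixes outside $F$ partition $[0,1]$ into intervals of length at most $\delta$. Write $f^\circ$ for the function obtained by averaging $f$ over each of these intervals.

Put $\psi_a(y)=\delta^{-1}\int_0^\delta\varphi_a(y+s)\,ds$. By (D2), $\|\varphi_a-\psi_a\|_1\le C\delta^\beta$, and $\psi_a$ has variation at most $C\delta^{\beta-1}$. Hence $\|\psi_a-\psi_a^\circ\|_1\le C\delta^\beta$ and $\|\varphi_a-\varphi_a^\circ\|_1\le3C\delta^\beta$.

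The law of $X_1$ given $Tx=y$ is $g_a(y)=\varphi_a(y)/\rho(y)$. Its law given only the interval containing $y$ is $\tilde g_a=\varphi_a^\circ/\rho^\circ$. We have
\[
\int\sum_a|g_a-\tilde g_a|\,d\mu\le\sum_a\|\varphi_a-\varphi_a^\circ\|_1+\|\rho-\rho^\circ\|_1\le6mC\delta^\beta .
\]
By (D1), the sequence $X_2^\infty$ determines $Tx$. So $h=\int H(g)\,d\mu$, while $h_F=\int H(\tilde g)\,d\mu$. Entropy is H\"older continuous with exponent $1/2$ on the simplex. Jensen's inequality then gives $h_F-h=O(\delta^{\beta/2})$, which proves the first claim.

Finally, apply Theorem \ref{sample} with $\mathcal F$ generated by the future. The change of variables formula gives
\[
I_n=\lambda_n(x)+\frac{\log\rho(T^nx)-\log\rho(x)}n ,
\]
so $\Ex|I_n-\lambda_n|=O(1/n)$.
\end{proof}

\section{Examples}\label{sec:ex}
We now go through the systems used as benchmarks in \cite{CGM}.

\subsection{Maps}
\subsubsection{Piecewise expanding and Lorenz-like maps}
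The first map, $E$, has the two surjective branches $4x/(3-2x)$ and $(2x-1)/(2-x)$. The Lorenz-like map $L$ has the branches $1-((3-6x)/4)^{3/4}$ and $((6x-3)/4)^{3/4}$. Both maps are discontinuous at $1/2$.

In each case $\inf|T'|>1$, which gives (D1). Also $1/|T'|$ has bounded variation. For such maps the invariant density has bounded variation \cite{HK,Ry}. Then so does each $\varphi_a$, and (D2) holds with $\beta=1$.

For an observable $f$ of bounded variation, the Birkhoff sums under the ergodic absolutely continuous measure have variance $O(n\|f\|_{BV}^2)$, by the spectral decomposition in \cite{HK,Ry}. Applying this to $\min(\log|T'|,\log n)$ gives $\Ex|\lambda_n-h|=O(n^{-1/2}\log n)$. Theorem \ref{maps} therefore yields $\Ex|\hat h-h|=O(n^{-c})$ for both maps.

\subsubsection{Manneville-Pomeau maps}
Let $Tx=x+x^z \pmod 1$ with $1<z<2$. This map has an ergodic invariant probability equivalent to Lebesgue measure, and correlations of H\"older observables decay polynomially \cite{Yo,Hu}.

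A branch maps an interval of length $s$ onto one of length at least $s+s^z$. Hence $s=|C_w|$ satisfies $|w|s^z\le1$, which is (D1).

Both branches are increasing, convex and surjective, so the transfer operator preserves non-increasing functions. The density $\rho$ is the $L^1$ limit of the averaged iterates of the constant function $1$. It is thus non-increasing, and so are $\varphi_0$ and $\varphi_1$.

Let $\xi$ be the point of discontinuity, and let $y=x+x^z\le1$. By invariance, and since $x\ge y/2$,
\[
\rho(y)(y/2)^z\le\mu([x,y])=\mu(T_1^{-1}[0,y])\le\rho(\xi)\,y .
\]
So $\varphi_a(y)\le\rho(y)=O(y^{1-z})$. The integral in (D2) equals $2\int_0^s\varphi_a=O(s^{2-z})$, and $\rho\log\rho$ is integrable. Theorem \ref{maps} applies. Since $\log T'$ is H\"older continuous, we again obtain $\Ex|\hat h-h|=O(n^{-c})$, with $c=c(z)>0$ for every $z\in(1,2)$.

\subsubsection{A skew product}
Let $\theta$ be the golden ratio, and let $\chi$ be the indicator function of $[1/2,1]$. Consider
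\[
(x,y)\longmapsto\bigl(Ex,\ y+\theta\chi(x)\bmod1\bigr),
\]
coded by the four quarters of the unit square. We use the ergodic measure $\mu=\mu_E\times\mathrm{Leb}$, where $\mu_E$ is the absolutely continuous invariant measure of $E$ (see \cite{CGM,Do}). On this system the estimates in \cite{CGM} appeared to level off above the entropy. We show that the convergence is indeed slow.

\begin{prpstn}\label{skew}
There is $c>0$ such that, for every $N\ge0$ and every choice of $N$ pair substitutions,
\[
\frac{h_1(\mu_N)}{\overline Z_N}-h\ge\frac c{\log^4(N+4)} .
\]
\end{prpstn}

\begin{proof}
Constants below do not depend on the substitutions. Let $w$ be a word of length $l$ with $\mu(w)>0$. Let $s(w)-1$ be the number of rotations made in its first $l-1$ steps.

The cylinder of $w$ is the product of a cylinder of $E$ and an arc. The arc is one of those cut out by the points $-i\theta$ and $\frac12-i\theta$, for $0\le i<s(w)$. Since $2\theta$ is badly approximable, its length is within a constant factor of $1/s(w)$. The map $E$ has bounded distortion, and its invariant density is bounded above and below. So at every point $(x,y)$ of the cylinder,
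\begin{equation}\label{cyl}
-\log\mu(w)=\sum_{i=0}^{l-1}\log E'(E^ix)+\log s(w)+O(1).
\end{equation}
In particular $h=\int\log E'\,d\mu_E>0$.

Write $Z=\overline Z_N$. Let $V_r$ be the expansion of a block of $r$ tokens drawn from $\mu_N$. Average (\ref{cyl}) over all such blocks along a typical orbit. Each letter belongs to $r$ blocks, so
\[
\Ex[-\log\mu(V_r)]=rZh+\Ex\log s(V_r)+O(1).
\]
Counting occurrences shows that $\mu_N(z)\le Z\mu(\bar z)$ for every word $z$ of tokens. Therefore
\[
H_r(\mu_N)\ge rZh+\Ex\log s(V_r)-\log Z-O(1).
\]
On the other hand, a token is determined by its expansion (Lemma \ref{basic}(ii) holds for arbitrary substitutions). It can be coded by its length, followed by its letters coded according to $\mu$. The length has mean $Z$, and hence entropy at most $\log(eZ)$. Also $\Ex\log s(V_1)\le\log Z$. Thus
\[
H_1(\mu_N)\le Zh+2\log Z+O(1).
\]
Since $H_r\le H_1+(r-1)h_1$, we obtain
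\begin{equation}\label{gap}
(r-1)\bigl(h_1(\mu_N)-Zh\bigr)\ge\Ex\log s(V_r)-3\log Z-O(1).
\end{equation}

Let $\eta=\mu_E([1/2,1])/2$. By the variance bound for $E$ and Chebyshev's inequality, fewer than $\eta r$ rotations occur in $r-1$ steps with $\mu$-probability $O(1/r)$. As $|V_r|\ge r$, the event $s(V_r)<\eta r$ has probability $O(Z/r)$. Hence $\Ex\log s(V_r)\ge\log r-O(1)$ for $r\ge Z^3$.

Take $r=\lceil BZ^3\rceil$ with $B$ a large constant. The right side of (\ref{gap}) is then at least $1$, so $h_1(\mu_N)/Z-h\ge1/(BZ^4)$. Finally, $Zh=h(\mu_N)\le\log(N+4)$.
\end{proof}

\subsection{Renewal processes}
Consider a binary renewal process, and let $F$ consist of the words $0^j$ with $0\le j<k$. Its size is at most $2k^2$. Every context other than $0^k$ contains a $1$, and so it determines the law of the next letter given the whole past. Hence $h_F-h\le\mu(0^k)$.

If the distances between ones are bounded, as in \cite{CGM}, then $D_\mu(S)=0$ for large $S$. If they have a finite moment of order $1+\beta$, then $\mu(0^k)=O(k^{-\beta})$ and $D_\mu(S)=O(S^{-\beta/2})$. In both cases Corollary \ref{bias} and Theorem \ref{sample} give polynomial rates.

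\section{Conclusions and final remarks}
Up to a polynomially small error, $N$ greedy substitutions do as well as every context model whose size is a small power of $N$. The same stop condition gives polynomial rates on the expanding, Lorenz-like, intermittent and renewal systems of \cite{CGM}. On their skew product no choice of substitutions makes the bias polynomially small in $N$. This agrees with the pattern of their experiments.

The results are asymptotic. Our constants are too large to account for the accuracy seen in \cite{CGM} after a few tens of substitutions. We also do not claim that NSRPS matches the rates of methods designed for context trees, such as \cite{WST}. Some questions remain open.
\begin{itemize}
\item The best exponent in Theorem \ref{main} lies between $1/14$ and $1$. What is its value, and is it larger for a fixed Markov source?
\item Does a polynomial rate for NSRPS imply that $D_\mu(S)$ decays polynomially?
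\item The logistic map with parameter $4$ gives an independent process, to which our results apply. We have proved nothing for the parameters $3.6$ and $3.8$ used in \cite{CGM}. For which parameters do (D1) and (D2) hold?
\end{itemize}

\end{document}
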